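\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\AI}{A_\infty}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rot}{\operatorname{rot}}

\begin{document}

\title[Landau--Ginzburg orbifolds without popsicles]{Fukaya categories of Landau--Ginzburg orbifolds without popsicles}
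\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a weighted homogeneous polynomial of log Fano or log Calabi--Yau type, Cho, Choa and Jeong proved that the cone of the quantum cap action of the monodromy orbit carries an $\AI$-category structure. We give a short proof which works for all weights. Discs with freely moving insertions of the monodromy orbit deform the wrapped Fukaya category of the Milnor fiber quotient, because an elementary index inequality prevents the insertions from colliding. A homological perturbation formula turns this deformation into the required category. No moduli spaces of spheres and no compactification of popsicles are needed.
\end{abstract}

\maketitle

\section{Introduction}

Berglund--H\"ubsch mirror symmetry \cite{BH} relates Landau--Ginzburg orbifolds, that is, singularities equipped with finite symmetry groups. Its homological version calls for a Fukaya category of such a pair. The Fukaya--Seidel category \cite{S08} does not supply one, since it starts from a Morsification, which usually cannot be made equivariant.

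Cho, Choa and Jeong \cite{CCJ} proposed a definition modelled on the variation operator. Let $W(x_1,\dots,x_n)$ be a weighted homogeneous polynomial of weight $(w_1,\dots,w_n;h)$, and put
\[ q_j=w_j/h,\qquad q=q_1+\dots+q_n. \]
Assume that $W$ is \emph{non-degenerate}: its singularity is isolated, and it has no monomial $x_ix_j$ with $i\neq j$. Then $q_j\le\frac12$, and the group $G_W$ of diagonal symmetries is finite \cite[\S2.1]{FJR}. The time-one Reeb flow on the link is given by an element of $G_W$. Hence each point of the link determines a closed orbit in the quotient $[M_W/G_W]$ of the Milnor fiber. The fundamental class of this family is the \emph{monodromy orbit} $\Gamma_W$, of degree $2(1-q)$. It acts on the wrapped Fukaya category by a bimodule map $\cap\Gamma_W$.

\begin{thm}\label{thm:main}
Let $W$ be a non-degenerate weighted homogeneous polynomial in $n\ge2$ variables, and let $\WF=\WF([M_W/G_W])$. There is a $\frac1{|G_W|}\Z$-graded $\AI$-category $\cF(W,G_W)$ with the following properties.
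\begin{enumerate}
\item Its objects are those of $\WF$.
\item Its morphism spaces are $CW(L_1,L_2)\oplus\epsilon\, CW(L_1,L_2)$, where $\deg\epsilon=\deg\Gamma_W-1$.
\item The inclusion $\WF\to\cF(W,G_W)$ is a strict $\AI$-functor.
\item This inclusion fits into a distinguished triangle of $\WF$-bimodules
\[ \WF\xrightarrow{\ \cap\Gamma_W\ }\WF\longrightarrow\cF(W,G_W)\longrightarrow . \]
\end{enumerate}
\end{thm}

Under the additional hypothesis $\sum w_j\ge h$, which forces $n\ge2$, this is the main theorem of \cite{CCJ} (Theorems 1.1 and 7.9 there).\footnote{The degree of $\epsilon$ is forced by (4) and agrees with \cite[Theorem 5.2]{CCJ}. In Theorem 7.9 there, the Robbin--Salamon index $-\deg\Gamma_W$ is printed in place of $\deg\Gamma_W$.} Their proof counts popsicles, which are discs whose interior insertions lie on prescribed geodesics. Collisions of insertions then produce sphere bubbles in codimension one. These require a new compactification with alignment data, and the hypothesis on the weights is used to exclude them. For invertible curve singularities, with three exceptions, the sequel \cite{CCJ2} obtains an $A_3$-structure and conjectures that an $\AI$-structure exists. A popsicle construction for general isolated singularities is conjectured in \cite{BCCJ}.

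Our proof has two ingredients. The first is algebraic. If a Hochschild cocycle is the linear term of a curved formal deformation, then its cone is an $\AI$-category (Proposition \ref{prop:alg}). It therefore suffices to deform $\WF$, and for this the insertions may move freely in the disc.

The second ingredient is an inequality. A collision of $m$ free insertions has codimension $2(m-1)$ in the space of domains. It leaves a puncture whose asymptotic orbit has period $m-\sigma$, for some $0\le\sigma\le m$. We show that the dimension of the moduli space drops by at least
\begin{equation}\label{eq:intro}
2\Big(m-1-\lceil\sigma\rceil+\sum_{j=1}^n\lceil q_j\sigma\rceil\Big).
\end{equation}
This equals $2(m-1)$ if $\sigma=0$, and is at least $2(n-1)$ if $\sigma>0$. So collisions do not occur in moduli spaces of dimension at most one. The argument uses only the limiting disc, and never examines what bubbles off from it.

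The operations with two or more $\epsilon$-inputs that we obtain are given by a tree formula. We do not compare them with the popsicle counts of \cite{CCJ}. Theorem \ref{thm:main} makes no assertion about their form.

Several ideas come from earlier work. The deformation is modelled on Seidel's relative Fukaya category \cite{S02}. Indeed, the quotient of $M_W$ by the monodromy is the complement of $\{W=0\}$ in a weighted projective space, which is Fano for all weights. Wrapped categories are deformed by interior insertions of a Maurer--Cartan element in the work of Pomerleano--Seidel \cite{PS1} and Borman--El Alami--Sheridan \cite{BES1,BES2}; we bypass the $L_\infty$-structures used there. Marked points which are allowed to coincide appear in \cite{AS,PS2}, and Floer data which are standard only asymptotically appear in \cite{S18}. Proposition \ref{prop:alg} is an explicit form of Koszul duality over a formal disc (compare \cite{Pr}). Its proof uses the tree formula of \cite{KS,FOOO} in the manner of Dyckerhoff \cite[\S5.6]{Dy}. Computing indices by splitting off the normal bundle is standard for Brieskorn manifolds \cite{KvK}.

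\subsection{Example: $\boldsymbol{x^3+y^3}$}
This is one of the three exceptions in \cite{CCJ2}. Here $\deg\Gamma_W=\frac23$, and the monodromy has order three. When three insertions collide, the limiting puncture can converge to a constant orbit of degree $0$. Replacing three inputs of total degree $2$ by this orbit raises the Fredholm index by $2$. However, the collision has codimension $4$, so the dimension still drops by $2$. This is \eqref{eq:intro} with $m=\sigma=3$.

\subsection{Structure of the paper}
Section \ref{sec:alg} contains the algebra, and Section \ref{sec:setup} fixes the geometric setting. The index inequality is proved in Section \ref{sec:index}, and the deformation is constructed in Section \ref{sec:discs}. In Section \ref{sec:cap} we identify its linear term with the cap action and prove Theorem \ref{thm:main}. From \cite{CCJ} we take only definitions. We use the standard analysis of Floer's equation as in \cite{S08,A}, together with the facts on Morse--Bott ends stated in Section \ref{subsec:moduli}.

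\section{The $\AI$-category associated with a curved deformation}\label{sec:alg}

Let $(\cA,\fm)$ be an $\AI$-category over $\C$ without curvature. It has a $\Z/2$-grading, which governs signs, and possibly a further rational grading. Write $V$ for its morphism spaces shifted by one. Then $\fm$ is odd, and all signs follow the Koszul rule. For collections of multilinear maps, write $F\circ F'=\sum F(\dots,F'(\dots),\dots)$.

A \emph{curved deformation} of $\cA$ is a series of degree one
\[ \fm_T=\fm+T\fm^{(1)}+T^2\fm^{(2)}+\cdots,\qquad \fm_T\circ\fm_T=0, \]
where $T$ is an even variable and the $\fm^{(N)}$ with $N\ge1$ may have components with no inputs. Its linear term $\varphi=\fm^{(1)}$ is a Hochschild cocycle. It defines an endomorphism of the diagonal bimodule,
\begin{equation}\label{eq:sharp}
\varphi^\sharp(a_1,\dots,a_{i-1},\underline b,a_{i+1},\dots,a_k)=\sum\pm\,\fm(a_1,\dots,b,\dots,\varphi(\dots),\dots,a_k).
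\end{equation}
The sum consists of those terms of $\fm\circ\varphi$ in which $\varphi$ is applied to a possibly empty block of inputs to the right of $b$.

\begin{prop}\label{prop:alg}
Let $\epsilon$ be an odd variable of degree $1-\deg T$. There is an $\AI$-structure $\fn$ on $V\oplus\epsilon V$, without curvature, which restricts to $\fm$ on $V$ and satisfies
\begin{equation}\label{eq:cone}
\fn(a_1,\dots,\epsilon b,\dots,a_k)=-(-1)^{|a_1|+\dots+|a_{i-1}|}\,(\epsilon\fm+\varphi^\sharp)(a_1,\dots,b,\dots,a_k)
\end{equation}
for $a_j,b\in V$. Thus, as an $\cA$-bimodule, $(V\oplus\epsilon V,\fn)$ is the cone of $\varphi^\sharp$.
\end{prop}

\begin{proof}
Let $\theta$ be odd of degree $\deg T-1$, and consider the differential graded algebra
\[ D=\C[[T]]\langle\theta,\epsilon\rangle/(\theta^2,\ \epsilon^2,\ \theta\epsilon+\epsilon\theta-1),\qquad \partial\theta=T,\quad\partial\epsilon=0. \]
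It is free over $\C[[T]]$ with basis $1,\theta,\epsilon,\theta\epsilon$. Extend $\fm_T$ to $E=D\otimes_{\C[[T]]}V[[T]]$ by multiplying the coefficients in their given order. Then $\partial+\fm_T$ is a curved $\AI$-structure on $E$.

Let $\iota:V\oplus\epsilon V\to E$ be the inclusion. Let $\pr$ be the projection which kills $TE$, $\theta V$ and $\theta\epsilon V$. For $v\in V$ and $j\ge0$, set
\[ \kappa(T^{j+1}v)=T^j\theta v,\qquad\kappa(T^{j+1}\epsilon v)=T^j\theta\epsilon v, \]
and let $\kappa$ vanish on all other basis monomials. Then
\[ \partial\kappa+\kappa\partial=1-\iota\pr,\qquad\partial\iota=0,\qquad\pr\partial=0. \]
For collections $I,Y$ of multilinear maps from $V\oplus\epsilon V$ to $E$, abbreviate
\[ \fm_T\langle I\rangle=\sum\fm_T(I,\dots,I),\qquad \fm_T\langle I;Y\rangle=\sum\fm_T(I,\dots,I,Y,I,\dots,I), \]
where the inputs are distributed in all order-preserving ways. Define
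\begin{equation}\label{eq:tree}
I=\iota-\kappa\,\fm_T\langle I\rangle,\qquad\fn=\pr\fm_T\langle I\rangle.
\end{equation}
Iteration expresses $I$ and $\fn$ as sums over planar rooted trees, with $\fm_T$ at the vertices and $-\kappa$ on the internal edges.

These sums are finite. To see this, give $\theta,\epsilon,T$ the weights $1,-1,0$. Only the weights $-1,0,1$ occur in $E$. The maps $\fm_T,\iota,\pr$ preserve the weight, $\kappa$ raises it by one, and $\partial$ lowers it by one. Suppose that exactly $e$ of the inputs lie in $\epsilon V$. Then any composition with at most one $\partial$ and more than $e+2$ copies of $\kappa$ vanishes.

Put $Y=\partial I+\fm_T\langle I\rangle$. The $\AI$-relation on $E$ gives
\begin{equation}\label{eq:bianchi}
\partial\,\fm_T\langle I\rangle=-\fm_T\langle I;Y\rangle.
\end{equation}
By \eqref{eq:tree} and \eqref{eq:bianchi},
\[ Y=\iota\fn+\kappa\partial\,\fm_T\langle I\rangle=\iota\fn-\kappa\,\fm_T\langle I;Y\rangle, \qquad I\circ\fn=\iota\fn-\kappa\,\fm_T\langle I;I\circ\fn\rangle. \]
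So $\Delta=Y-I\circ\fn$ satisfies $\Delta=-\kappa\,\fm_T\langle I;\Delta\rangle$. Iterating this equation $e+3$ times shows that $\Delta=0$. Therefore
\[ \fn\circ\fn=\pr\fm_T\langle I;I\circ\fn\rangle=\pr\fm_T\langle I;Y\rangle=-\pr\partial\,\fm_T\langle I\rangle=0. \]

The image of $\pr$ has weight at most zero, so a tree contributing to $\fn$ has at most $e$ internal edges. For $e=0$ this gives $\fn=\pr\fm_T=\fm$, and in particular there is no curvature. For $e=1$, the tree with one vertex gives the term $\epsilon\fm$ in \eqref{eq:cone}. Consider a tree with two vertices. If the inner vertex receives $\epsilon b$, or lies to its left, then the result is a multiple of $\theta\epsilon$, which $\pr$ kills. If it lies to the right, then it outputs $-\theta\varphi$ modulo $T$. Since $\pr(\epsilon\theta v)=v$, these trees give the term $\varphi^\sharp$.
\end{proof}

\section{The Milnor fiber quotient and its wrapped Fukaya category}\label{sec:setup}

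\subsection{The Milnor fiber}
Write $G=G_W$. On $\C^n$ put
\[ \lambda=\sum_j\frac{i}{8\pi q_j}(x_jd\bar x_j-\bar x_jdx_j),\qquad\omega=d\lambda,\qquad r=\tfrac12|x|^2. \]
With the convention $\omega(\cdot,X_H)=dH$, the flow of $r$ is $R_t(x)=(e^{2\pi iq_jt}x_j)_j$. The monodromy is $g_W=R_1\in G$.

As in \cite{S00} and \cite[\S7.4]{CCJ}, we use the symplectic model
\[ M=\{W(x)=\eta\,\beta(r)\} \]
of the Milnor fiber. Here $\eta>0$ is small, and $\beta$ is a cutoff function equal to $1$ near $0$ and to $0$ for $r\ge\frac18$. This is a $G$-invariant Liouville manifold; let $Z$ be its Liouville field. The end $\{r\ge\frac18\}$ lies in $W^{-1}(0)$ and is preserved by $R_t$. There $Zr=\lambda(X_r)=r$, so $R_t$ is the Reeb flow of the link $\Lambda=M\cap\{r=1\}$.

The normal bundle $\cN$ of $M$ is trivialized $G$-invariantly by $d(W-\eta\beta(r))$. On the end, $R_t$ acts on $\cN$ by $e^{2\pi it}$. The splitting $TM\oplus\cN=\C^n$ determines a complex volume form $\Omega$ on $M$ with $g^*\Omega=\det(g)\Omega$. The invariant form $\Omega^{\otimes|G|}$ defines the fractional grading.

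\subsection{The wrapped category}
The objects of $\WF$ are $G$-families of exact, graded, oriented, spin Lagrangians which are conical at infinity and lie in the locus where $G$ acts freely \cite[\S7.3]{CCJ}. Morphisms are spanned by $G$-orbits of Hamiltonian chords, and the operations $\fm$ count discs in $M$ modulo $G$.

We use quadratic Hamiltonians as in \cite{A}. Let $\tilde r$ be a positive invariant function on the end with $Z\tilde r=\tilde r$. It may be $r$ itself, or a perturbation chosen to make the chords non-degenerate. Let $\cH$ be the set of invariant functions equal to $\tilde r^2$ outside a compact set. Almost complex structures are invariant and compatible, and satisfy $\lambda\circ J=d\tilde r$ outside a compact set. We fix the Hamiltonian $H_0\in\cH$ and the regular Floer data which define $\WF$.

For $\nu>0$, let $\psi^\nu$ be the Liouville flow for time $\log\nu$, and put
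\[ H^\nu=\nu^{-2}H\circ\psi^\nu,\qquad J^\nu=(\psi^\nu)^*J,\qquad L^\nu=(\psi^\nu)^{-1}L. \]
The map $(\psi^\nu)^{-1}$ identifies the Floer theory of $(H,J,L)$ with that of $(\nu H^\nu,J^\nu,L^\nu)$, and divides actions by $\nu$. Note that $H^\nu\in\cH$ whenever $H\in\cH$.

\section{Twisted orbits and their indices}\label{sec:index}

\subsection{Hamiltonians for the insertions}
Perturb $r|_M$ slightly inside $\{r<\frac18\}$ to an invariant Morse function $f$; such functions are dense \cite{Wa}. Fix a small $\tau>0$ with the following property: if $f(x)\le1$ and the flow of $f$ takes $x$ into $Gx$ in a time $0<l\le\tau$, then $x$ is critical. Such a $\tau$ exists because $x$ has period $|G|l$, and non-constant periodic orbits in a compact set cannot have arbitrarily short periods.

Let $\cX_m$ be the set of smooth functions $\chi:[0,\infty)\to\R$ satisfying
\[ \chi'>0,\qquad\chi''>0,\qquad\chi(s)=s^2/2\ \text{ for }s\ge\tfrac12,\qquad m\chi'(\tfrac14)\le\tau. \]
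The sets $\cX_1\supset\cX_2\supset\cdots$ are non-empty and convex. Define $H_\chi\in\cH$ to be $\chi(f)$ on $\{r\le2\}$. Extend it, independently of $\chi$, so that
\begin{equation}\label{eq:outside}
H_\chi-ZH_\chi<-\tfrac12\quad\text{on }\{r>1\}.
\end{equation}
For instance, take $r^2e^{\vartheta}$, where $\vartheta$ passes from $\log\frac12$ to $2\log(\tilde r/r)$ far out on the end, with $|Z\vartheta|\le\frac12$.

An \emph{orbit of multiplicity $m$} is a trajectory $\gamma$ of $mH_\chi$ with $\gamma(t+1)=g_W^m\gamma(t)$. Its action is
\[ -\int_0^1\gamma^*\lambda+m\int_0^1H_\chi(\gamma)\,dt=m\int_0^1(H_\chi-ZH_\chi)(\gamma)\,dt. \]
For $m=1$, the orbits $t\mapsto R_tx$ with $x\in\Lambda$ form the \emph{principal family}, of action $-\frac12$. To \emph{insert $\Gamma_W$} at a puncture will mean to require convergence to an unspecified orbit of this family. Lemma \ref{lem:perturb} shows that this agrees with the perturbed definition in \cite{CCJ}.

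\subsection{The index inequality}
Let $B$ be a Morse--Bott family of orbits of multiplicity $m$. Along $\gamma\in B$, choose a unitary frame $e$ with $e(t+1)=(g_W^m)_*e(t)$. Let $\rot(e)$ be the change of $\frac1{2\pi}\arg\Omega(e(t))$ over $[0,1]$. Let $\Psi$ be the linearized flow in this frame, perturbed by adding a small positive definite form to its Hamiltonian. Put
\[ \deg B=\dim_\C M-\mu_{CZ}(\Psi)-2\rot(e), \]
where $\mu_{CZ}(e^{2\pi iat})=2\lfloor a\rfloor+1$ for $a\notin\Z$. This does not depend on $e$. It is the degree of the generator that a minimum of a Morse function on $B$ would produce.

\begin{lemma}\label{lem:index}
Let $\chi\in\cX_m$. The orbits of multiplicity $m$ and action at least $-m/2$ form finitely many compact Morse--Bott families. For $m=1$, the principal family is the only one, and its degree is $2(1-q)$. For $m\ge2$, each family satisfies
\[ c(B):=\deg B-2m(1-q)+2(m-1)\ \ge\ 2. \]
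\end{lemma}

\begin{proof}
By \eqref{eq:outside}, these orbits lie in $\{r\le1\}$. An orbit in $\{f\le\frac14\}$ is constant at a critical point of $f$ fixed by $g_W^m$; in this case put $l=0$. Any other orbit has the form $\gamma(t)=R_{lt}x$, where $l=m\chi'(r(x))\in(0,m]$. In both cases put $\sigma=m-l\in[0,m]$. The twisting condition says that $R_\sigma x=x$.

Since $x\ne0$, we have $q_j\sigma\in\Z$ for some $j$. This leaves finitely many values of $\sigma$, and only $\sigma=0$ when $m=1$. For $\sigma<m$, the corresponding family is the fixed set of $R_\sigma$ in one level set of $r$. It is Morse--Bott because $R_\sigma$ is unitary and $\chi''>0$. The constant orbits are non-degenerate because $\tau$ is small.

Consider a complex line on which the flow is $e^{2\pi ialt}$ and the twisting is $e^{2\pi iam}$. In the frame $e^{2\pi iamt}$ the flow becomes $e^{-2\pi ia\sigma t}$. So this line contributes $2\lceil a\sigma\rceil-2am$ to the degree. In $TM\oplus\cN=\C^n$, the coordinate lines have $a=q_j$ and the normal line has $a=1$. Subtracting gives
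\begin{equation}\label{eq:deg}
2\sum_j\lceil q_j\sigma\rceil-2\lceil\sigma\rceil+2m(1-q).
\end{equation}

For a non-constant orbit, the linearized flow differs from $dR_{lt}$ by a shear of the plane spanned by $Z$ and $X_r$. The Hamiltonian of this shear is positive semidefinite, because $\chi''>0$. After a small positive definite perturbation, the flow on this plane has Conley--Zehnder index one, with or without the shear. So $\deg B$ equals \eqref{eq:deg}. For a constant orbit, \eqref{eq:deg} with $\sigma=m$ is the degree of the trivial flow. The small Hessian of $mH_\chi$ adds its Morse index on the fixed subspace of $g_W^m$, so $\deg B$ is at least \eqref{eq:deg}.

Thus the principal family has degree $2(1-q)$, and in general $c(B)$ is at least \eqref{eq:intro}. If $\sigma=0$, that bound is $2(m-1)$. If $\sigma>0$, then $\lceil\sigma\rceil\le m$ and every $\lceil q_j\sigma\rceil\ge1$, so $c(B)\ge2(n-1)\ge2$.
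\end{proof}

For the principal family, the same formula gives $c=0$.

\section{Holomorphic discs with $\Gamma_W$-insertions}\label{sec:discs}

\subsection{Domains and Floer data}
For $k+2N\ge2$, let $\cR_{k,N}$ be the space of points $\zeta_1<\dots<\zeta_k$ in $\R$ and $z_1,\dots,z_N$ in the open upper half plane, modulo $z\mapsto az+b$ with $a>0$, $b\in\R$. \emph{The $z_i$ are allowed to coincide.} This is a manifold of dimension $k+2N-2$. The locus where the distinct interior points $p$ have multiplicities $m_p$ is a submanifold of codimension $\sum_p2(m_p-1)$.

The corresponding disc $S$ has input punctures $\zeta_1,\dots,\zeta_k$ and an output puncture $\zeta_0=\infty$; we do not remove the $z_i$ from $S$. Adding stable trees of discs, with no sphere components, compactifies $\cR_{k,N}$ to a manifold with corners. On each component of a tree, we renumber the interior points preserving their order. Choose consistent strip-like ends, disjoint from the $z_i$.

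\begin{defn}\label{defn:data}
A \emph{Floer datum} on $S$ consists of the following.
\begin{enumerate}
\item A smooth function $\nu:S\to(0,\infty)$, equal to a constant $\nu_j$ on the $j$-th end, with $\nu_0=\sum_{j\ge1}\nu_j+\sum_i\nu(z_i)$.
\item A closed one-form $\alpha$ on $S\setminus\{z_i\}$ which vanishes along $\partial S$ and equals $\nu_jdt$ on the $j$-th end, such that $\alpha+\frac1{2\pi}\sum_i\nu(z_i)\,d\arg(z-z_i)$ extends smoothly over the $z_i$.
\item Smooth families $H_z\in\cH$ and $J_z$, for $z\in S$. On the $j$-th end they are the data defining the wrapped complex, rescaled by $\nu_j$. At an interior point $p$ of multiplicity $m$, we require $H_p=(H_\chi)^{\nu(p)}$ for some $\chi\in\cX_m$.
\end{enumerate}
\end{defn}

For $N=0$, we keep the data defining $\WF$. For $N>0$, we choose data by induction, consistently with the boundary strata in the sense of \cite[(9i)]{S08}. As in \cite{A}, before gluing we rescale a datum to $(c\nu,c\alpha,H^c,J^c)$ so that the weights match. We require the data, including the smooth part of $\alpha$, to depend smoothly on the domain, also where the $z_i$ coincide. Outside one compact subset of $M$, depending on $k$, $N$ and the boundary labels, $H_z=\tilde r^2$ and $J_z$ is of contact type.

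Such choices exist. Choose $\nu$ first. Given $\nu$, the conditions on $\alpha$ and $H$ are convex, and the choices of $J$ form a contractible space. So it suffices to find local choices of $\alpha$ and $H$. For $\alpha$, take
\[ -\frac1\pi\sum_{j\geq1}\nu_j\,d\arg(z-\zeta_j)-\frac1{2\pi}\sum_i\nu(z_i)\,d\arg\big((z-z_i)(z-\bar z_i)\big) \]
and correct it by an exact form on the ends. Near a point of multiplicity $m$, take $H_z=(H_\chi)^{\nu(z)}$ with $\chi\in\cX_m$. This remains admissible for nearby domains, since multiplicities can only decrease and the sets $\cX_m$ are nested.

\subsection{Moduli spaces}\label{subsec:moduli}
Fix objects $L_0,\dots,L_k$ and chords $a_0,\dots,a_k$. Consider maps $u:S\setminus\{z_i\}\to[M/G]$ whose clockwise monodromy around each interior point $p$ is $g_W^{m_p}$. Equivalently, these are maps from the universal cover to $M$ with this monodromy, taken modulo $G$. We require that
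\begin{equation}\label{eq:floer}
(du-X_{H_z}\otimes\alpha)^{0,1}=0,
\end{equation}
that $u(z)\in L_j^{\nu(z)}$ along the $j$-th boundary arc, and that $u$ converge to the rescaled chords $a_j$.

In the coordinate $z-p=e^{-2\pi(s+it)}$, equation \eqref{eq:floer} converges exponentially, as $s\to\infty$, to Floer's equation for $m_pH_\chi$ rescaled by $\nu(p)$. We require $u$ to converge there to some orbit of a family $B_p$ from Lemma \ref{lem:index}. The limiting equation is autonomous, so no asymptotic marker is needed. Let $\cM_N=\cM_N(a_0,\dots,a_k)$ be the space of pairs $(S,u)$ for which the $z_i$ are distinct. All its families $B_p$ are then principal.

We use the following standard facts about Morse--Bott ends \cite{Bo,BO,DL}. They apply to twisted ends by viewing solutions as sections of a mapping torus.
\begin{itemize}
\item A finite energy solution with relatively compact image approaches an orbit along a sequence of circles. If this orbit lies in a compact Morse--Bott family, then the solution converges exponentially to an orbit of that family.
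\item This convergence is uniform along a convergent sequence of solutions which loses no energy at the end.
\item If the limit is free to vary in $B$, then the linearized problem is Fredholm. The input end enters the index formula like a non-degenerate orbit of degree $\deg B$.
\end{itemize}

\begin{lemma}\label{lem:dim}
For generic data, all these moduli spaces are regular, and
\begin{equation}\label{eq:dim}
\dim\cM_N=k-2+\deg a_0-\sum_{j\ge1}\deg a_j+2qN.
\end{equation}
The space with prescribed coincidences and families $B_p$ has dimension equal to the right-hand side of \eqref{eq:dim} minus $\sum_pc(B_p)$.
\end{lemma}

\begin{proof}
The domains contribute $k+2N-2-\sum_p2(m_p-1)$ to the dimension. The Fredholm index is $\deg a_0-\sum_{j\ge1}\deg a_j-\sum_p\deg B_p$. Adding these gives both formulas.

For regularity, we may assume $N>0$. If $u$ sent an open set into the fixed locus of some $g\ne1$, then $u=gu$ by unique continuation. This is impossible, because the boundary lies in the free locus. Hence $u$ takes values in the free locus on a dense open set. In particular, it does so on a small open set $U$ close to an interior point $p$. We can arrange that $U$ avoids the $z_i$, that $\alpha$ does not vanish on $U$, and that $u(U)$ lies in a compact set independent of $u$.

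Invariant variations of $H_z$, supported in $U$ and in that compact set, preserve Definition \ref{defn:data}. They change the left-hand side of \eqref{eq:floer} arbitrarily at any given point of $U$. So an element of the cokernel of the universal linearization vanishes on $U$, and hence everywhere. The Sard--Smale argument of \cite[(9k)]{S08} now applies to all of these countably many spaces at once.
\end{proof}

\subsection{Compactness}

\begin{prop}\label{prop:compact}
For fixed $N$ and $a_1,\dots,a_k$, the space $\cM_N$ is empty for all but finitely many $a_0$. If its dimension is zero, it is finite. If its dimension is one, it is compactified by adding pairs of rigid solutions joined along a chord, each with distinct interior points. One of the two may be a Floer strip.
\end{prop}

\begin{proof}
\emph{Step I: a priori bounds.} Since $\alpha$ is closed, the energy of a solution $v$ over a region $\Sigma\subset S$ is
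\begin{equation}\label{eq:energy}
E(v|_\Sigma)=\int_\Sigma d\big(v^*\lambda-H_z(v)\alpha\big)+\int_\Sigma(d_zH)(v)\wedge\alpha.
\end{equation}
Here $d_zH$ is the derivative in the domain direction. It is bounded, and it vanishes on the strip-like ends and necks. Near the interior points, $|\alpha|\le C(1+\sum_i|z-z_i|^{-1})$. So the last integral is uniformly bounded. Over a disc of radius $\delta$ about an interior point it is $O(\delta)$, uniformly in the positions of the $z_i$.

The moving boundary conditions also contribute a bounded term, since they are exact and fixed at infinity. By Stokes' theorem, $E(v)$ is therefore at most the action of the output, minus those of the inputs, plus a constant. The actions of chords tend to $-\infty$ at infinity. This bounds the energy and leaves only finitely many $a_0$.

For large $C$, the equation on $v^{-1}\{\tilde r\ge C\}$ has Hamiltonian $\tilde r^2$, a closed one-form, a contact type $J$ and conical boundary conditions. This region avoids the punctures once $C$ exceeds the levels of all asymptotes. The integrated maximum principle \cite[Lemma 7.2]{AS}, \cite[Appendix B]{A} then confines all solutions to one compact set.

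Now take a sequence in $\cM_N$. Exactness excludes holomorphic sphere and disc bubbles. So a subsequence converges to a tree of discs and strips joined along chords, with smooth convergence on compact sets away from the interior marked points.

\emph{Step II: the limit at an interior point.} Let $p$ be a point of multiplicity $m$ on a component $u$ of the limit. Let $D_\delta$ be the disc of radius $\delta$ about $p$, and put
\[ A_\delta(v)=\int_{\partial D_\delta}\big(-v^*\lambda+H_z(v)\alpha\big), \]
with the circle oriented clockwise. A late term $v$ of the sequence has $m$ punctures in $D_\delta$. Each is asymptotic to an orbit of action $-1/(2\nu(z_i))$. Thus \eqref{eq:energy} gives
\begin{equation}\label{eq:local}
0\le E(v|_{D_\delta})=A_\delta(v)+\sum_{z_i\in D_\delta}\frac1{2\nu(z_i)}+O(\delta).
\end{equation}
Passing to the limit, we get $A_\delta(u)\ge-m/(2\nu(p))-O(\delta)$.

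The map $u$ has finite energy, so it approaches an orbit of multiplicity $m$ along a sequence of circles shrinking to $p$. After undoing the rescaling, this orbit has action at least $-m/2$. By Lemma \ref{lem:index}, it belongs to a Morse--Bott family $B_p$, and so $u$ converges exponentially at $p$. Hence each component of the limit is a Floer strip or lies in one of the spaces of Lemma \ref{lem:dim}.

\emph{Step III: the dimension count.} Suppose that the limit has $b$ nodes. Count strips modulo translation. By Lemma \ref{lem:dim}, the dimensions of the moduli spaces containing the components add up to
\[ \dim\cM_N-b-\sum_pc(B_p). \]
This number is non-negative by regularity. If $\dim\cM_N\le1$, then Lemma \ref{lem:index} forces $m_p=1$ for every $p$, and $b\le\dim\cM_N$.

Each $B_p$ is now the principal family, so $A_\delta(u)\to-1/(2\nu(p))$ as $\delta\to0$. By \eqref{eq:local}, no energy is lost at $p$. Thus the only possible degeneration is a single breaking along a non-degenerate chord. The usual gluing theorem shows that each such broken solution bounds exactly one end of $\cM_N$.
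\end{proof}

\subsection{The deformation}
Along a principal orbit, use a frame transported by $dR_t$. The perturbed asymptotic operator is homotopic through invertible operators to a complex linear one, by turning off the shear. So the end can be capped off by an operator with a complex orientation, which is $G$-invariant and continuous over $\Lambda$. The position of each $z_i$ also has a complex orientation. Hence the insertions are even, and the orientations and boundary signs of $\cM_N$ are those of ordinary discs \cite[Section 12]{S08}.

With these signs, define for $N\ge1$
\[ \fm^{(N)}(a_1,\dots,a_k)=\frac1{N!}\sum_{a_0}\#\cM_N(a_0,\dots,a_k)\,a_0, \]
where only zero-dimensional spaces are counted. Put $\fm^{(0)}=\fm$.

\begin{prop}\label{prop:deform}
The series $\fm_T=\sum_{N\ge0}T^N\fm^{(N)}$, with $T$ even of degree $2q$, is a curved deformation of $\WF$.
\end{prop}

\begin{proof}
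The sums over $a_0$ are finite by Proposition \ref{prop:compact}, and $\fm_T$ has degree one by \eqref{eq:dim}. Count the boundary points of the one-dimensional spaces $\cM_N$. There are $N!/(N_1!N_2!)$ ways to distribute the labels so that the two components receive $N_1$ and $N_2$ interior points. By consistency of the data, they all contribute equally. Dividing by $N!$ gives $\sum_{N_1+N_2=N}\fm^{(N_1)}\circ\fm^{(N_2)}=0$.
\end{proof}

\section{Quantum cap action and proof of the main theorem}\label{sec:cap}

The cap action $\cap\Gamma_W(a_1,\dots,\underline b,\dots,a_k)$ counts rigid discs with one insertion of $\Gamma_W$ on the geodesic from the input $b$ to the output \cite[Definition 4.1]{CCJ}. If $b$ sits at $\zeta_i$, this is the condition $\operatorname{Re}z_1=\zeta_i$ in $\cR_{k,1}$. We use the restrictions of our Floer data to these hypersurfaces. They are generically regular, by the proof of Lemma \ref{lem:dim}.

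\begin{lemma}\label{lem:cap}
For $\varphi=\fm^{(1)}$, the bimodule maps $\cap\Gamma_W$ and $\varphi^\sharp$ are homotopic, up to an overall sign.
\end{lemma}

\begin{proof}
Let $K$ count the rigid elements of $\cM_1$ with $\operatorname{Re}z_1>\zeta_i$. The one-dimensional spaces defined by $\operatorname{Re}z_1\ge\zeta_i$ have three kinds of boundary points.
\begin{itemize}
\item Those with $\operatorname{Re}z_1=\zeta_i$ give $\cap\Gamma_W$.
\item Broken discs on which $z_1$ lies on a component between $b$ and the output retain the inequality on that component. They give the bimodule differential of $K$.
\item On the remaining broken discs, $z_1$ lies on a component attached to the right of $b$, with no constraint. They give \eqref{eq:sharp}.\qedhere
\end{itemize}
\end{proof}

In \cite[\S9.2]{CCJ}, the principal family is first perturbed by a Morse function on $\Lambda$. The cocycle inserted there corresponds to $1\in H^0(\Lambda)$ in the local Floer cohomology of the family.

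\begin{lemma}\label{lem:perturb}
Inserting this cocycle gives a cap action homotopic to the one above.
\end{lemma}

\begin{proof}
On $M$, both actions are $G$-invariant maps from the diagonal bimodule to the graph bimodule of $g_W$. A homotopy between them can be averaged over $G$, so we may use non-invariant auxiliary data. By the usual continuation argument, the homotopy class does not depend on these data.

Choose a small Morse function on $\Lambda$ whose local minima all have value zero. Transport it by $R_t$ and cut it off in $r$, to obtain a perturbation $F_t\ge0$ of $H_\chi$. By Lemma \ref{lem:index}, the only twisted orbits of $H_\chi+F_t$ with action at least $-\frac12$ come from its critical points. The cocycle in question is the sum of the orbits at the minima.

Consider continuation cylinders for the monotone homotopy from $H_\chi$ to $H_\chi+F_t$, with input free in the principal family. The output has action at least $-\frac12$. For a rigid cylinder it has degree $2(1-q)$, so it is a minimum and its action is exactly $-\frac12$. The cylinder then has zero energy and is stationary. The linearized energy identity shows that its linearization, which has index zero, is injective. It is therefore regular, and it counts positively in the complex orientation.

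So these cylinders output exactly the cocycle. Glue them to the interior puncture and let the neck length vary from infinity to zero, interpolating to our Floer data. The parametrized count is the required homotopy. The only gluing at an interior end takes place along a non-degenerate orbit, and Step II above controls the free end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:alg} to the deformation of Proposition \ref{prop:deform}, and call the result $\cF(W,G_W)$. Then $\deg\epsilon=1-2q=\deg\Gamma_W-1$. This lies in $\frac1{|G|}\Z$ because $\det g_W=e^{2\pi iq}$. Assertions (1)--(3) hold by construction.

As a bimodule, $\cF(W,G_W)$ is the cone of $\varphi^\sharp$, with the inclusion of $\WF$ as its canonical map. By Lemmas \ref{lem:cap} and \ref{lem:perturb}, $\varphi^\sharp$ is homotopic to $\pm\cap\Gamma_W$. Homotopic maps have isomorphic cones, compatibly with the canonical maps, and the sign is absorbed by $\epsilon\mapsto-\epsilon$. This proves (4).
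\end{proof}

\end{document}
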